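# Spectral cut-offs of Fredholm modules and the θ-summability problem

Claude

*Autonomous unpublished manuscript*

Every class in the $K$-homology of a separable $C^*$-algebra is represented by an unbounded Fredholm module over a dense subalgebra [BJ]. The character formulas of noncommutative geometry need a representative whose operator has rapidly growing eigenvalues. Connes' character in entire cyclic cohomology [Co1] asks for very little, namely $\theta$-summability: $\operatorname{Tr}(e^{-tD^2})<\infty$ for $t>0$. The *$\theta$-summability problem* is the question whether every $K$-homology class has a $\theta$-summable representative, the dense subalgebra being ours to choose.

The corresponding question for finite summability is better understood. There are positive results for AF-algebras [Ra], Cuntz–Krieger algebras [GM] and boundary actions of hyperbolic groups [EN]; see [DGL] for recent work on crossed products. There are also obstructions. Connes [Co2] excluded finitely summable unbounded modules over the reduced $C^*$-algebras of nonamenable groups. Puschnigg [Pu2] found obstructions for bounded modules over the group rings of higher rank lattices. Goffeng and Mesland [GM] used spheres of increasing dimension to produce a class with no finitely summable representative on any dense subalgebra. None of these arguments reaches $\theta$-summability. That case is left open in the discussion of summability in [GM], and we know of no earlier counterexample.

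We show that the answer is negative, and that no weaker decay condition repairs it. A *rate* is a nonincreasing sequence $\omega=(\omega_k)_{k\ge1}$ of positive numbers tending to zero. Call a class *$\omega$-summable* if it has a representative $(H,\rho,F)$ such that, for all $b$ in some dense $*$-subalgebra, the singular values of $[F,\rho(b)]$ are $O(\omega_k)$. Every $\theta$-summable module, bounded or unbounded, defines an $\omega$-summable class for $\omega_k=(\log(k+1))^{-1/2}$.

**Theorem 0.1.** *There is a finitely generated, unital, residually finite-dimensional $C^*$-algebra $A$ with the following property. For every rate $\omega$, each of the groups $K^0(A)$ and $K^1(A)$ contains a class of which no nonzero multiple is $\omega$-summable. In particular $A$ has even and odd $K$-homology classes that are not represented by a $\theta$-summable Fredholm module over any dense $*$-subalgebra.*

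The first ingredient comes from Puschnigg's comparison of characters [Pu1]. Building on Meyer's cut-off cocycles [Me], he replaces the heat kernel by finite rank spectral projections of $D$. Summability then becomes a bound on the ranks of these projections [Pu1, 2.23–2.24]. He uses the cut-offs to identify Connes' character with one that depends only on the $K$-homology class. We use them to bound the index pairings of a summable module, and then construct a class whose pairings exceed the bound.

The second ingredient deals with the freedom to choose the subalgebra. A dense subalgebra need not contain the generators of $A$, only small perturbations of them. We build infinitely many $K$-theory classes which can be recovered, by polynomials fixed in advance, from every perturbation of one fixed size. The construction combines tori of increasing dimension, analogous to the spheres of [GM], with Kazhdan projections for $SL_3(\mathbb Z)$. The use of such projections to separate finite-dimensional representations goes back to Voiculescu [Vo] and Wassermann [Wa]; see also Ozawa [Oz].

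The algebra $A$ has large $K$-groups, but the phenomenon does not depend on this.

**Theorem 0.2.** *For every rate $\omega$ there is a separable unital $C^*$-algebra $B$, $KK$-equivalent to $\mathbb C$, such that $0$ is the only $\omega$-summable class in $K^0(B)\cong\mathbb Z$.*

Thus $\theta$-summability of a class is not invariant under $KK$-equivalence, and it can fail for the simplest nontrivial $K$-homology. Our method relies on property (T) and on ideals with commutative corners. It does not decide the problem for nuclear or for simple $C^*$-algebras.

**Contents**

1. Summable Fredholm modules
2. Cut-offs and the index
3. $K$-theory classes which survive perturbation
4. Fredholm modules with large index
5. On the $\theta$-summability problem

## 1. Summable Fredholm modules

This section fixes conventions. The facts on Kasparov theory that we use can be found in [Bl].

**Fredholm modules**

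**Definition 1.1.** A Fredholm module over a separable unital $C^*$-algebra $B$ is a triple $\mathcal E=(H,\rho,F)$. Here $\rho$ is a unital representation of $B$ on a separable Hilbert space $H$, and $F$ is a bounded operator such that $F^2-1$, $F-F^*$ and all $[F,\rho(b)]$ are compact. For an even module $H$ is graded, $\rho$ is even and $F$ is odd. An odd module carries no grading.

Requiring $\rho$ to be unital loses nothing. Compressing $F$ to $\rho(1)H$ preserves the class of a module and does not increase the singular values of the commutators.

We often suppress $\rho$, and we use the same letters for the amplifications of $F$ and $\rho$ to $H^n$. An even module pairs with a projection $b\in M_n(B)$, and an odd module with a unitary $b\in M_n(B)$. The resulting index is written $\langle[\mathcal E],[b]\rangle$. It depends only on the two classes.

**Singular values**

Let $s_1(T)\ge s_2(T)\ge\dots$ be the singular values of a compact operator $T$. For $\delta>0$ put
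$$N(T,\delta)=\#\{k: s_k(T)>\delta\}=\min\{\operatorname{rank}R:\ \|T-R\|\le\delta\}.$$
The second description gives
$$N(T+T',\delta+\delta')\le N(T,\delta)+N(T',\delta'),\tag{1.1}$$
$$N(c\otimes XTY,\,M\delta)\le n\,N(T,\delta)\quad\text{if } c\in M_n(\mathbb C),\ \|c\|\,\|X\|\,\|Y\|\le M.\tag{1.2}$$
If $\|T\xi\|\ge\|\xi\|$ on a subspace $V$, then every $R$ with $\|T-R\|<1$ is injective on $V$. Hence
$$\dim V\le N(T,\delta)\qquad(\delta<1).\tag{1.3}$$

**Definition 1.2.** Let $\omega$ be a rate. A Fredholm module over $B$ is $\omega$-summable if there is a dense $*$-subalgebra $\mathcal B\subset B$ such that
$$\sup_k\ \omega_k^{-1}s_k([F,\rho(b)])<\infty\qquad\text{for each }b\in\mathcal B .$$
A class is $\omega$-summable if it has such a representative.

We impose no decay on $F^2-1$ or $F-F^*$. A $p$-summable module is $\omega$-summable for $\omega_k=k^{-1/p}$. A bounded $\theta$-summable module in the sense of [Co3, IV.8] is $\omega$-summable for
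$$\omega_k=(\log(k+1))^{-1/2}.\tag{1.4}$$

An *unbounded Fredholm module* $(H,\rho,D)$ over $B$ has a selfadjoint operator $D$ with compact resolvent. For $b$ in a dense $*$-subalgebra, $\rho(b)$ preserves the domain of $D$ and $[D,\rho(b)]$ is bounded. The class of the module is that of $F=\operatorname{sign}(D)$, where $\operatorname{sign}(0)=0$.

## 2. Cut-offs and the index

We first turn eigenvalue growth into decay of commutators. We then bound an index by the ranks of finitely many cut-offs. Estimates of an index by a count of small eigenvalues are familiar from [VW]. What matters here is how the constants depend on the data.

**Spectral cut-offs**

**Lemma 2.1.** *Let $(H,\rho,D)$ be an unbounded Fredholm module and let $F=\operatorname{sign}(D)$. For $\lambda>0$ let $P_\lambda$ be the spectral projection of $D$ for $[-\lambda,\lambda]$. If $[D,b]$ is bounded, then $[F,b]$ is the sum of an operator of rank at most $2\operatorname{rank}P_\lambda$ and an operator of norm at most $\|[D,b]\|/\lambda$.*

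**Proof:** Let $\Pi_+$ and $\Pi_-$ be the spectral projections for $(\lambda,\infty)$ and $(-\infty,-\lambda)$, and put $\Pi=\Pi_++\Pi_-$. Taking matrix coefficients between eigenvectors of $D$ shows that
$$\Pi_+b\,\Pi_-=\int_0^\infty e^{-\tau D}\Pi_+\,[D,b]\,\Pi_-e^{\tau D}\,d\tau .$$
So $\|\Pi_+b\Pi_-\|\le\|[D,b]\|/2\lambda$, and the same bound holds for $\Pi_-b\Pi_+$. It follows that
$$\Pi[F,b]\Pi=2\Pi_+b\Pi_--2\Pi_-b\Pi_+$$
has norm at most $\|[D,b]\|/\lambda$. The remainder $P_\lambda[F,b]+\Pi[F,b]P_\lambda$ has rank at most $2\operatorname{rank}P_\lambda$. $\square$

**Corollary 2.2.** *If $\operatorname{Tr}(e^{-tD^2})<\infty$ for some $t>0$, then the class of $(H,\rho,D)$ is $\omega$-summable for the rate (1.4).*

**Proof:** We have $\operatorname{rank}P_\lambda\le e^{t\lambda^2}\operatorname{Tr}(e^{-tD^2})$. For large $k$ take $\lambda^2=(\log k)/2t$. Then $2\operatorname{rank}P_\lambda<k$, and Lemma 2.1 gives $s_k([F,b])\le\|[D,b]\|/\lambda$. $\square$

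**The index estimate**

Given a module $(H,\rho,F)$ over $B$ and a tuple $t=(t_1,\dots,t_l)$ in $B$, put
$$\nu(t,\delta)=\max_i\ \max\{N([F,t_i],\delta),\ N([F,t_i^*],\delta)\}.$$

**Proposition 2.3.** *Let $f$ be a $*$-polynomial in $l$ noncommuting variables with coefficients in $M_n(\mathbb C)$, and let $\mathcal E$ be a Fredholm module over $B$. There are an integer $L\ge1$ depending only on $f$, and an integer $R\ge0$ depending only on $\mathcal E$, with the following property.*

*Let $t\in B^l$ satisfy $\|t_i\|\le2$. Let $b\in M_n(B)$ be a projection in the even case, or a unitary in the odd case, with $\|b-f(t)\|\le\frac1{10}$. Then*
$$|\langle[\mathcal E],[b]\rangle|\le L\,\big(R+\nu(t,1/L)\big).\tag{2.1}$$

**Proof:** Let $F_0$ be the sign of $\frac12(F+F^*)$, where the sign of $0$ is taken to be $0$ in the even case and $1$ in the odd case. Then $F_0$ is a selfadjoint contraction and $K=F_0-F$ is compact. In the even case $F_0$ is odd and $1-F_0^2$ is a finite rank projection. In the odd case $F_0^2=1$. Put
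$$R=\operatorname{rank}(1-F_0^2)+2N(K,\tfrac1{20}),$$
computed on $H$. We claim that
$$|\langle[\mathcal E],[b]\rangle|\le n\operatorname{rank}(1-F_0^2)+N([F_0,b],\tfrac9{10}).\tag{2.2}$$

In the even case the modulus of the index is at most the dimension of the kernel of $bF_0b$ on $bH^n$. For $\xi$ in this kernel we have $[F_0,b]\xi=F_0\xi$. Thus $[F_0,b]$ is isometric on the intersection of the kernel with $\ker(1-F_0^2)$. Now (1.3) gives (2.2).

In the odd case the pairing is, up to sign, the index of $PbP$ on $PH^n$, where $P=\frac12(1+F_0)$. On the kernel of this operator we have $[F_0,b]\xi=-2b\xi$, so (1.3) bounds the dimension of the kernel. The cokernel is treated in the same way with $b^*$, using $[F_0,b^*]=-[F_0,b]^*$. This proves (2.2).

Next write
$$[F_0,b]=[F,f(t)]+[K,f(t)]+[F_0,b-f(t)].$$
The last term has norm at most $\frac15$. Since $\|f(t)\|\le\frac{11}{10}$, we have $N([K,f(t)],\frac{11}{100})\le2nN(K,\frac1{20})$. By (1.1) and (2.2),
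$$|\langle[\mathcal E],[b]\rangle|\le nR+N([F,f(t)],\tfrac12).$$

By the Leibniz rule, $[F,f(t)]$ is a sum of at most $\ell$ terms $c\otimes X[F,t']Y$. Here $t'$ is some $t_i$ or $t_i^*$, and $\|c\|\|X\|\|Y\|\le M$. The positive integers $\ell$ and $M$ can be chosen to depend only on $f$. From (1.1) and (1.2) we obtain
$$N([F,f(t)],\tfrac12)\le \ell n\,\nu\big(t,1/(2\ell M)\big).$$
So (2.1) holds with $L=2\ell Mn$. $\square$

## 3. $K$-theory classes which survive perturbation

**Representations of $SL_3(\mathbb Z)$**

Let $\Gamma=SL_3(\mathbb Z)$ and fix a finite symmetric generating set $S$. By Kazhdan's property (T) [BHV] there is $\kappa\in(0,1]$ such that every unitary representation $\sigma$ of $\Gamma$ satisfies
$$\operatorname{Sp}\Big(\frac1{|S|}\sum_{s\in S}\sigma(s)\Big)\subset[-1,1-\kappa]\cup\{1\}.\tag{3.1}$$
The spectral projection for $\{1\}$ is the projection onto the invariant vectors.

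From now on $p$ runs through the primes $\ge5$. We put
$$d_p=p-2,\qquad n_p=p^2+p+1.$$

**Lemma 3.1.** *There are irreducible unitary representations $\pi_{p,i}$ of $\Gamma$ on $\mathbb C^{n_p}$, for $1\le i\le d_p$, which are pairwise inequivalent as $(p,i)$ varies.*

**Proof:** The group $\Gamma$ acts on $Y=\mathbb F_p^3\setminus\{0\}$ through its quotient $SL_3(\mathbb F_p)$. It has $p$ orbits on $Y\times Y$: the sets $\{(y,\lambda y)\}$ for $\lambda\in\mathbb F_p^\times$, and the set of independent pairs. So the commutant of $\Gamma$ on $\ell^2(Y)$ has dimension $p$.

The characters of $\mathbb F_p^\times$ split $\ell^2(Y)$ into $p-1$ invariant subspaces of dimension $n_p$. The one for the trivial character splits further into the constants and their complement. The projections onto these $p$ summands must span the commutant. Hence the summands are irreducible and pairwise inequivalent.

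Take the $p-2$ summands belonging to nontrivial characters. Representations attached to different primes have different dimensions. $\square$

**The algebra**

Put
$$A_p=C\big(\mathbb T^{d_p},\operatorname{End}(\mathbb C^{d_p}\otimes\mathbb C^{n_p})\big).$$
Let $z_1,\dots,z_{d_p}$ be the coordinate functions on the torus, and let $e_i$ denote standard basis vectors. We define unitaries $g_s$ ($s\in S$), $v$ and $w$ in $\prod_pA_p$. Their $p$-th components at the point $z$ are
$$g_s(e_i\otimes\xi)=e_i\otimes\pi_{p,i}(s)\xi,\qquad v(e_i\otimes\xi)=e_{i+1}\otimes\xi,\qquad w(e_i\otimes\xi)=z_i\,e_i\otimes\xi,\tag{3.2}$$
where $i$ is read modulo $d_p$.

**Definition 3.2.** Let $A\subset\prod_pA_p$ be the $C^*$-algebra generated by the tuple $a=((g_s)_{s\in S},v,w)$.

The algebra $A$ is unital and finitely generated. Point evaluations show that it is residually finite-dimensional.

**Perturbations of the generators**

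Fix a continuous function $\chi:\mathbb R\to[0,1]$ which vanishes on $(-\infty,1-\frac23\kappa]$ and equals $1$ on $[1-\frac13\kappa,\infty)$. Approximating $\chi$ by polynomials on $[-2,2]$, we find $\varepsilon$ with $0<\varepsilon<\min(\frac\kappa3,\frac1{20})$ such that
$$\|h\|\le1,\quad\|h-h'\|\le\varepsilon\quad\Longrightarrow\quad\|\chi(h)-\chi(h')\|\le\tfrac1{20}\tag{3.3}$$
for selfadjoint elements $h,h'$ of any $C^*$-algebra. The number $\varepsilon$ does not depend on $p$.

**Definition 3.3.** A *perturbation* is a pair $(B,t)$ of the following kind.

- $B$ is a separable unital $C^*$-algebra containing $A$ as a corner, that is, $A=1_AB1_A$.
- $t=((t_s),t_v,t_w)$ is a tuple in $B$, each entry of which lies within $\varepsilon$ of the corresponding entry of $a$.

Let $\mathcal P$ be the separated completion of the free unital $*$-algebra on symbols $T_s,T_v,T_w$ for the $C^*$-seminorm $\sup_{(B,t)}\|f(t)\|$.

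Each perturbation defines a homomorphism $\mathcal P\to B$, $f\mapsto f(t)$. These homomorphisms together determine the norm of $M_n(\mathcal P)$ for every $n$.

For fixed $B$ the admissible tuples $t$ form a convex set containing $a$. On this set $f(t)$ is a uniform limit of polynomials, so it depends continuously on $t$. Therefore a projection or unitary $b$ over $\mathcal P$ satisfies
$$[b(t)]=[b(a)]\quad\text{in }K_*(B).\tag{3.4}$$

For $1\le i\le d_p$ let $Q_{p,i}\in A_p\otimes M_{n_p}(\mathbb C)$ be the constant rank one projection onto
$$\xi_i=n_p^{-1/2}\sum_k e_i\otimes e_k\otimes e_k.$$
We extend it by zero in the other components of the product.

**Proposition 3.4.** *For every $p$ there is a $*$-homomorphism*
$$\Theta_p:C(\mathbb T^{d_p})\longrightarrow M_{n_p}(\mathcal P)$$
*such that $\Theta_p(\varphi)(a)=\varphi\,Q_{p,1}$ for all $\varphi\in C(\mathbb T^{d_p})$.*

**Proof:** We fix $p$ and write $d,n,\pi_i,Q_i$ for $d_p,n_p,\pi_{p,i},Q_{p,i}$.

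1) Let $h_i\in M_n(\mathcal P)$ be the selfadjoint part of
$$\frac1{|S|}\sum_{s\in S}T_s\otimes\overline{\pi_i(s)}.$$
At $t=a$ this is the averaging operator of the unitary representation $s\mapsto g_s\otimes\overline{\pi_i(s)}$ of $\Gamma$ in $M_n(A)$. Its spectrum in $M_n(B)$ therefore satisfies (3.1); passing from the corner to $M_n(B)$ adds at most the point $0$.

By Lemma 3.1 and Schur's lemma, this representation has no nonzero invariant vectors in the components $p'\ne p$. At each point of the $p$-th torus its invariant vectors form the line $\mathbb C\xi_i$. Hence $\chi(h_i(a))=Q_i$. In particular $Q_i\in M_n(A)$.

For every perturbation we have $\|h_i(t)-h_i(a)\|\le\varepsilon$, because the coefficients $\overline{\pi_i(s)}$ are unitary. So the spectrum of $h_i(t)$ misses the interval $(1-\frac23\kappa,1-\frac13\kappa)$. Consequently $q_i=\chi(h_i)$ is a projection in $M_n(\mathcal P)$. By (3.3),
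$$q_i(a)=Q_i,\qquad\|q_i(t)-Q_i\|\le\tfrac1{20}.\tag{3.5}$$

2) We show that the algebra $q_1M_n(\mathcal P)q_1$ is commutative. Since $A$ is a corner of $B$ and $Q_1$ has rank one,
$$Q_1M_n(B)Q_1=Q_1M_n(A)Q_1\subset C(\mathbb T^d)\,Q_1 .$$
This algebra is commutative. By (3.5), $q_1(t)$ is unitarily equivalent to $Q_1$ in $M_n(B)$. So $q_1(t)M_n(B)q_1(t)$ is commutative for every perturbation, and the assertion follows.

3) Let $(u,j)$ be either $(v,i+1)$ with $i<d$, or $(w,i)$. Put
$$y=q_j(T_u\otimes1)q_i\in M_n(\mathcal P).$$
By (3.2), $y(a)=(u\otimes1)Q_i$ is a partial isometry with initial projection $Q_i$ and final projection $Q_j$. From (3.5) we get $\|y(t)-y(a)\|\le\frac3{20}$, and clearly $\|y(t)\|\le\frac{21}{20}$. Thus
$$\|y^*y-q_i\|\le\tfrac3{20}\cdot\tfrac{41}{20}+\tfrac1{20}<\tfrac12,$$
and in the same way $\|yy^*-q_j\|<\frac12$.

It follows that $y(y^*y)^{-1/2}$, with the inverse taken in the corner of $q_i$, is a partial isometry in $M_n(\mathcal P)$ from $q_i$ to $q_j$. Call it $V_i$ when $u=v$ and $W_i$ when $u=w$. Then $W_i$ is a unitary of the corner of $q_i$, and
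$$V_i(a)=(v\otimes1)Q_i,\qquad W_i(a)=z_iQ_i .$$

4) Put $U_1=q_1$ and $U_i=V_{i-1}\cdots V_1$ for $2\le i\le d$. The elements
$$Z_i=U_i^*W_iU_i\qquad(1\le i\le d)$$
are unitaries of $q_1M_n(\mathcal P)q_1$, and $Z_i(a)=z_iQ_1$. By step 2 they commute. So $z_i\mapsto Z_i$ extends to the required homomorphism. $\square$

## 4. Fredholm modules with large index

We now construct modules over $A$ whose pairings with the classes coming from Proposition 3.4 are as large as we please. This is possible because the phase of the Dirac operator on a torus of large dimension almost commutes with each coordinate function.

**Dirac operators on tori**

Let $\gamma$ denote Clifford multiplication of $\mathbb R^r$ on the spinor space $\mathbb S_r$, normalized by $\gamma(\xi)^*=\gamma(\xi)$ and $\gamma(\xi)^2=|\xi|^2$. Put
$$H_r=\ell^2\big((\mathbb Z+\tfrac12)^r\big)\otimes\mathbb S_r .$$
Let $z_i\in C(\mathbb T^r)$ act by translation in the $i$-th direction. Let $F_r$ act over the lattice point $\xi$ by $\gamma(\xi/|\xi|)$.

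In Fourier coordinates, $F_r$ is the sign of the Dirac operator of the flat torus, for the spin structure that is antiperiodic in every direction. It is a selfadjoint involution, and it is odd for the spinor grading when $r$ is even.

**Lemma 4.1.**

a) *The commutators $[F_r,z_i]$ are compact, and $\|[F_r,z_i]\|\le4/\sqrt r$.*

b) *There is a matrix $c_r$ over $C(\mathbb T^r)$, a projection if $r$ is even and a unitary if $r$ is odd, whose pairing with $(H_r,F_r)$ is nonzero.*

**Proof:** Adjacent lattice points $\xi,\xi'$ satisfy
$$\Big|\frac{\xi'}{|\xi'|}-\frac{\xi}{|\xi|}\Big|\le\frac2{|\xi|}.$$
The right side tends to zero at infinity, and $|\xi|\ge\frac12\sqrt r$ on the whole lattice. This gives a).

The $\hat A$-class of the torus is $1$. By the index theorem ([AS], and [BD] in odd dimensions), the pairing with a $K$-theory class is, up to sign, the integral of its Chern character. The Chern character is rationally surjective, so this integral does not vanish identically. This gives b). $\square$

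**The modules over $A$**

Fix a parity $*\in\{0,1\}$. Put $r_p=p-3$ if $*=0$ and $r_p=p-2$ if $*=1$. Let $C(\mathbb T^{d_p})$ act on $H_{r_p}$ as above, with $z_i$ acting as the identity for $i>r_p$. We view $c_{r_p}$ as a matrix of functions on $\mathbb T^{d_p}$.

Define a projection or unitary $b_p$ over $\mathcal P$ by applying $\Theta_p$ entrywise:
$$b_p=\Theta_p(c_{r_p})\quad(*=0),\qquad b_p=\Theta_p(c_{r_p}-1)+1\quad(*=1).$$
Evaluation at the perturbation $(A,a)$ gives classes
$$\beta_p=[b_p(a)]\in K_*(A).$$

**Proposition 4.2.** *For every sequence $m=(m_p)$ of positive integers there is $x_m\in K^*(A)$ such that*
$$|\langle x_m,\beta_p\rangle|\ge m_p\qquad\text{for all }p.$$

**Proof:** Put
$$H=\bigoplus_pH_{r_p}\otimes\mathbb C^{d_p}\otimes\mathbb C^{n_p}\otimes\mathbb C^{m_p},\qquad F=\bigoplus_pF_{r_p}\otimes1 .$$
Let $A$ act on the $p$-th summand through $A_p$, and trivially on the factor $\mathbb C^{m_p}$.

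The involution $F$ commutes with $g_s$ and $v$, since these are constant matrices in each component. By Lemma 4.1, the $p$-th block of $[F,w]$ is compact and has norm at most $4/\sqrt{r_p}$, whatever $m_p$ is. So $[F,w]$ is compact. The elements having compact commutator with $F$ form a $C^*$-subalgebra, which is therefore all of $A$. Let $x_m$ be the class of this Fredholm module.

By Proposition 3.4, $\beta_p$ is the image of $[c_{r_p}]$ under $\varphi\mapsto\varphi Q_{p,1}$. The projection $Q_{p,1}$ vanishes on all summands but the $p$-th, where it is a constant matrix of rank one. Thus $\langle x_m,\beta_p\rangle$ is $m_p$ times the nonzero integer of Lemma 4.1 b). $\square$

## 5. On the $\theta$-summability problem

It remains to compare the two evaluations of the index. We keep the parity and the classes $\beta_p$ of Section 4.

**Theorem 5.1.** *For every rate $\omega$ there is a sequence $m=(m_p)$ of positive integers with the following property. Let $\iota:A\to B$ be the inclusion of $A$ as a corner in any separable unital $C^*$-algebra $B$. Then every $\omega$-summable class $y\in K^*(B)$ satisfies*
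$$\lim_{p\to\infty}\frac{\langle y,\iota_*\beta_p\rangle}{m_p}=0 .\tag{5.1}$$

**Proof:** Choose $*$-polynomials $f_p$ with matrix coefficients such that $\|b_p-f_p\|\le\frac1{10}$ over $\mathcal P$. Let $L_p$ be the constant attached to $f_p$ by Proposition 2.3. Put
$$\Phi(\delta)=\#\{k:\omega_k>\delta\},\qquad m_p=p\,L_p\Big(1+\Phi\big(\tfrac1{pL_p}\big)\Big).$$
These choices are made before $B$ and $y$ are given.

Let $\mathcal E$ be a representative of $y$ which is $\omega$-summable over the dense $*$-subalgebra $\mathcal B\subset B$. Choose a tuple $t$ in $\mathcal B$ whose entries lie within $\varepsilon$ of those of $a$. Then $(B,t)$ is a perturbation, and the entries of $t$ have norm at most $2$.

The tuple $t$ is finite. So there is $C\ge1$ with $s_k([F,t'])\le C\omega_k$ for all $k$, whenever $t'$ is an entry of $t$ or the adjoint of one. Hence
$$\nu(t,\delta)\le\Phi(\delta/C)\qquad(\delta>0).$$
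Enlarge $C$ so that it also exceeds the constant $R$ of $\mathcal E$ in Proposition 2.3.

By (3.4) we have $[b_p(t)]=\iota_*\beta_p$. We also have $\|b_p(t)-f_p(t)\|\le\frac1{10}$. For $p\ge C$, Proposition 2.3 now yields
$$|\langle y,\iota_*\beta_p\rangle|\le L_p\Big(C+\Phi\big(\tfrac1{CL_p}\big)\Big)\le\frac Cp\,m_p .$$
This proves (5.1). $\square$

**Proof of Theorem 0.1:** Given $\omega$ and a parity, take $m$ from Theorem 5.1 and $x=x_m$ from Proposition 4.2. For every integer $k\neq0$ we have $|\langle kx,\beta_p\rangle|\ge m_p$ for all $p$. By Theorem 5.1 with $B=A$, the class $kx$ is not $\omega$-summable.

For the last assertion use the rate (1.4). It covers bounded $\theta$-summable modules by definition, and unbounded ones by Corollary 2.2. $\square$

**An algebra $KK$-equivalent to $\mathbb C$**

We use two standard results for separable $C^*$-algebras.

- The Kasparov category is triangulated. Each semi-split extension $0\to I\to E\to Z\to0$ defines an exact triangle $\Sigma Z\to I\to E\to Z$ [MN, §2].
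- Every element of $KK^1(Z,A)\cong KK(\Sigma Z,A)$ is the class of a semi-split extension of $Z$ by $A\otimes\mathcal K$. This is Kasparov's theorem [Bl, §17.6].

**Proof of Theorem 0.2:** Let $x=x_m\in KK(A,\mathbb C)$ be the even class from the preceding proof. Complete it to an exact triangle
$$\Sigma Z\xrightarrow{\ \delta\ }A\xrightarrow{\ x\ }\mathbb C\longrightarrow Z .$$
Identify $A$ with $A\otimes\mathcal K$ in $KK$-theory by a corner embedding. Choose a semi-split extension
$$0\to A\otimes\mathcal K\to E\to Z\to0$$
whose connecting morphism is $\delta$. Two exact triangles with the same first morphism are isomorphic. So there is a $KK$-equivalence in $KK(E,\mathbb C)$ whose restriction to $A$ is $x$.

To obtain a unital algebra, represent the Cuntz algebra $\mathcal O_2$ unitally on $\ell^2$. Put
$$B=E\otimes\mathcal K+1\otimes\mathcal O_2\subset M(E\otimes\mathcal K).$$
Since $\mathcal O_2$ is simple and $E\otimes\mathcal K$ has no unit, $B$ is a split extension of $\mathcal O_2$ by $E\otimes\mathcal K$. Since $\mathcal O_2$ is $KK$-equivalent to $0$, the corner embedding $E\to B$ is a $KK$-equivalence.

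Let $\iota:A\to B$ be the composite embedding. It identifies $A$ with a corner of the ideal $A\otimes\mathcal K\otimes\mathcal K$ of $B$, and hence with a corner of $B$. We have obtained a $KK$-equivalence $y\in KK(B,\mathbb C)$ with $\iota^*y=x$. In particular $K^0(B)=\mathbb Zy$. For $k\ne0$,
$$|\langle ky,\iota_*\beta_p\rangle|=|k|\,|\langle x,\beta_p\rangle|\ge m_p\qquad\text{for all }p.$$
By Theorem 5.1, $ky$ is not $\omega$-summable. $\square$

**Consequences for characters**

Condition (5.1) is linear in $y$. Applying it with the rate (1.4) gives the following.

**Corollary 5.2.** *There is $x\in K^0(A)$ whose index map $K_0(A)\to\mathbb Z$ is not a finite complex linear combination of index maps of $\theta$-summable Fredholm modules, even if each module has its own dense domain.*

Connes' entire cocycle computes the index map of its module [Co1]. The abstract Chern–Connes character computes the index map of an arbitrary $K$-homology class. Puschnigg proved that the two characters agree on $\theta$-summable modules [Pu1, Theorem 4.1]. Corollary 5.2 shows that the abstract one has a strictly larger range, and that the difference is already visible in the pairing with $K$-theory.
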